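\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Setup}[Theorem]{Setup}

\begin{document}

\title{Wireless network signals appear conditionally Poisson without decay of shadowing correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the relative strengths of the signals received in a wireless network under strong, correlated lognormal shadowing. Existing Poisson limit theorems require the correlations to decay. We show that it is enough for them to be nonnegative and bounded by an absolute constant, with no stationarity, mixing or nondegeneracy assumption. In every limit, the signal ratios are those of a Poisson process whose mean measure is a random mixture of power laws. The result follows from a general theorem on Gaussian extremes. In particular, for arbitrary Gaussian vectors with correlations in $[0,r]$, $r<1/3$, the gaps between the largest coordinates are asymptotically those of a Cox process. This is false for $r=1/2$.
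\end{abstract}

\section{Introduction}

In this article we ask how much dependence between propagation effects the Poisson model of a wireless network can tolerate. Transmitters occupy a locally finite set $\xi=\{x_i\}\subset\R^d\setminus\{0\}$, and the power received at the origin from $x_i$ is
\[
P_i=|x_i|^{-\beta}e^{\sigma X_i}.
\]
Here $\beta>d$ is the path loss exponent, the $X_i$ are jointly Gaussian with mean zero and variance one, and $\sigma$ is the strength of the shadowing. Write $P_{(1)}\ge P_{(2)}\ge\cdots$ for the ranked powers and $|\xi|(R)$ for the number of transmitters within distance $R$.

For independent $X_i$, B{\l}aszczyszyn, Karray and Keeler \cite{BKK} showed that the rescaled powers converge to a Poisson process as $\sigma\to\infty$. Keeler, Ross and Xia \cite{KRX} extended this to general independent fading, gave Poisson and Cox approximation bounds, and asked whether dependence can be allowed. Ross and Schuhmacher \cite{RS} answered positively for lognormal shadowing whose correlation decays sufficiently fast with distance.

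Decay is also the standard hypothesis in Gaussian extreme value theory. Berman \cite{Berman} assumes that the correlation at lag $n$ is $o(1/\log n)$, and slower regular decay is treated in \cite{MY,LM}. Non-vanishing correlations have been handled in models with an explicit structure, such as those of \cite{BK,HJPQ}. Our first theorem assumes neither decay nor structure.

\begin{Theorem}\label{thmwireless}
Suppose that $\log|\xi|(R)/\log R\to d$ as $R\to\infty$ and that
\[
0\le \E X_iX_j\le r\quad (i\ne j),\qquad\text{where } r<3-2\sqrt2=0.171\ldots
\]
Then every sequence $\sigma\to\infty$ has a subsequence along which
\[
\big(P_{(1)}/P_{(k)}\big)_{k\ge1}\ \stackrel{d}{\longrightarrow}\ \big(T_k/T_1\big)_{k\ge1}.
\]
Here $T_1<T_2<\cdots$ are the points of a Cox process on $(0,\infty)$ with random mean function $L(t)=\int t^{\alpha}\varrho(d\alpha)$, and $\varrho$ is a random probability measure on a compact subinterval of $(0,\infty)$ that depends only on $r$ and $d/\beta$. If $\beta(1-\sqrt r)>d$, the signal-to-interference ratios $P_{(k)}/\sum_{j\ne k}P_{(j)}$ also converge jointly, to $T_k^{-1}/\sum_{j\ne k}T_j^{-1}$.
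\end{Theorem}

\begin{Remark}
The inverse powers in a homogeneous Poisson network have mean function proportional to $t^{d/\beta}$. So, given $\varrho$, the observer sees a superposition of Poisson networks with possibly different path loss exponents. One cannot ask for a limit of the powers themselves, since a component common to all $X_i$ multiplies them by a factor whose logarithm fluctuates on the scale $\sigma$.
\end{Remark}

\begin{Remark}
The theorem complements \cite{RS}. That paper allows nearby transmitters to be strongly correlated and controls absolute powers, but needs distant transmitters to decorrelate.
\end{Remark}

Section~\ref{seclim} states the general limit theorem. Section~\ref{secex} gives applications and a counterexample, Section~\ref{secproofs} contains the proofs, and Section~\ref{secfinal} lists what remains open.

\section{Cox process approximating relative signal powers}\label{seclim}

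We work with logarithms of powers, so that ratios become gaps.

\begin{Setup}[Main Setup]\label{setup}
Consider a sequence of models, whose index $n$ we suppress. Each consists of a finite set $I$, constants $b_i$, a number $\sigma$, and a centered Gaussian vector $(X_i)_{i\in I}$ with unit variances and $0\le\E X_iX_j\le r$ for $i\ne j$. Assume that $\sigma\to\infty$ and $\log|I|=O(\sigma^2)$. Let $r\in(0,1)$, $0<v_-\le v_+$ and $\lambda$ be fixed, with
\begin{equation}\label{window}
\frac{v_+}{1-r}<\lambda<\frac{v_-}{2r}.
\end{equation}
Put $Y_i=b_i+\sigma X_i$ and $w_i=e^{\lambda Y_i}/\sum_je^{\lambda Y_j}$, and assume:
\begin{itemize}
\item[(H1)] $\sum_iw_i\1\{X_i>v_+\sigma\}\to0$ in probability;
\item[(H2)] for each $H>0$, with probability tending to one, every $i$ with $Y_i\ge\max_jY_j-H$ satisfies $X_i\ge v_-\sigma$.
\end{itemize}
\end{Setup}

Conditions (H1) and (H2) only locate, to first order, the shadowing of the strong signals. Set
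\[
\alpha_-=v_--\sqrt{2r\lambda v_-}>0,\qquad \alpha_+=\big(v_++\sqrt{2r\lambda v_+}\big)/(1-r).
\]

\begin{Theorem}\label{thmmain}
In Setup~\ref{setup}, the gaps $(Y_{(1)}-Y_{(k)})_{k\ge1}$ between the ranked values are tight. Every subsequential limit is the gap sequence of a Cox process on $\R$ whose directing measure gives $[y,\infty)$ the mass $\int e^{-\alpha y}\varrho(d\alpha)$, for a random probability measure $\varrho$ on $[\alpha_-,\alpha_+]$.
\end{Theorem}

\begin{Remark}
If each $X_i$ contained an independent summand of fixed variance, one could condition on everything else and use Poisson approximation for independent points, as in \cite{KRX}. Here the covariance matrix may have rank $O(\log|I|)$. The main work is to prove that independent summands nevertheless emerge among the extreme values (Proposition~\ref{private}).
\end{Remark}

\begin{Remark}
Treating the variance as time turns the $Y_i$ into competing particles. Poisson laws for such systems go back to Liggett \cite{Liggett} and Ruzmaikina and Aizenman \cite{RA} when increments are independent. For correlated increments, the structure theorems of Arguin and Aizenman \cite{AA} and Panchenko \cite{Panchenko} assume invariance properties for infinitely many entrywise powers of the covariance. We have only the given covariance, and the limit need not be hierarchical.
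\end{Remark}

\section{Applications}\label{secex}

\subsection{Shadowing that does not decorrelate}

Let $\xi$ be a lattice with the origin removed, or any other configuration with the growth required in Theorem~\ref{thmwireless}.

\medskip\noindent\textbf{Example A.} Let $X_i=X(x_i)$ for a stationary Gaussian field whose correlation lies in $[0,1/6]$ at all distances from the minimal spacing of $\xi$ onwards. The theorem applies even if the correlation oscillates forever.

\medskip\noindent\textbf{Example B.} Suppose that each signal passes through one obstacle in each of $m$ layers, so that $X_i=m^{-1/2}\sum_{l=1}^mG_{l,o_l(i)}$ with independent standard normal $G_{l,o}$. The theorem applies whenever any two transmitters share at most $m/6$ obstacles. Every obstacle may shadow infinitely many transmitters, in an arbitrary pattern.

\medskip\noindent\textbf{Example C.} Ratios are unchanged by a common factor. So the theorem also covers shadowing $\sqrt{c}\,G+\sqrt{1-c}\,X_i$, where $c<1$ and $G$ is a standard normal variable describing the surroundings of the observer.

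\subsection{Extremes of Gaussian vectors}

Without path loss, the admissible range of correlations is larger.

\begin{Theorem}\label{thmevt}
For each $n$, let $(X_1,\dots,X_n)$ be a centered Gaussian vector with unit variances. Suppose that all correlations lie in $[0,r]$ for a fixed $r<1/3$, or in $[-r,r]$ for a fixed $r<1/5$. Then the gaps $\sqrt{\log n}\,(X_{(1)}-X_{(k)})$, $k\ge1$, are tight. Every subsequential limit has the form in Theorem~\ref{thmmain}, with $\varrho$ supported in a compact subinterval of $(0,\infty)$.
\end{Theorem}

\begin{proof}
In the first case take $b_i=0$ and $\sigma=\E\max_iX_i$, which is of order $\sqrt{\log n}$ by Slepian's inequality. Gaussian concentration gives (H1) and (H2) with $v_\pm=1\pm\eps$. Since $2r<1-r$, we can satisfy \eqref{window} for small $\eps$. In the second case, apply the first to $(X_i+\sqrt rG)/\sqrt{1+r}$ with an independent standard normal $G$.
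\end{proof}

\subsection{Correlation one half}\label{sechalf}

Let $X_{ij}=(G_i+G'_j)/\sqrt2$ for $i,j\le n$, with independent standard normal $G_i,G'_j$. All correlations are $0$ or $1/2$. Label both families in decreasing order. Then $X_{11},X_{12},X_{21},X_{22}$ have tight ranks, and $X_{11}-X_{12}=X_{21}-X_{22}$. The limit therefore contains four distinct points satisfying an exact additive relation, which is impossible for a Cox process with a diffuse directing measure. So Theorem~\ref{thmevt} fails for $r=1/2$. This kind of example is well known. The transition near $1/2$ for a closely related array is analyzed in \cite{HJPQ}.

\section{Proofs}\label{secproofs}

We call the indices \emph{particles} and represent the $X_i$ by unit vectors. We first construct a limiting particle system, with a vector $\gamma_B$ that measures how hard it is to predict a set $B$ of leading particles from the past. We then show that the candidates for the lead cannot be recovered from very small samples of one another. This forces each particle to have a direction of its own, and Poisson approximation finishes the proof.

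Lemma~\ref{nodust} uses the integration by parts behind the Ghirlanda--Guerra identities \cite{GG}. Lemma~\ref{split} is the usual charging argument for expander decompositions, as in \cite{KVV}. The closure operation was suggested by algebraic closure in the model theory of Hilbert spaces \cite{CH}.

\subsection{The limiting system}

\begin{Lemma}\label{nodust}
Every subsequential limit $(w_k)_{k\ge1}$ of the ranked weights has sum one almost surely. This uses neither (H2) nor the upper bound in \eqref{window}.
\end{Lemma}

\begin{proof}
Let $F(w)=we^{-w/\eps}$. Gaussian integration by parts gives
\[
\E\sum_iF(w_i)\frac{X_i}{\sigma}=\lambda\,\E\sum_iw_iF'(w_i)\Big(1-\sum_jw_j\E[X_iX_j]\Big).
\]
The last bracket lies between $(1-r)(1-w_i)$ and $1$. Since $\E\max_iX_i^2=O(\sigma^2)$, (H1) bounds the left side by $v_+\E\sum_iF(w_i)+o(1)$. Hence
\[
\big(\lambda(1-r)-v_+\big)\,\E\Big[1-\sum_iw_i(1-e^{-w_i/\eps})\Big]\le\lambda(1+\eps^{-1})\,\E\sum_iw_i^2e^{-w_i/\eps}+o(1).
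\]
Both sums have terms $O(w_i^2)$, so they pass to the limit. Letting $\eps\to0$ afterwards gives $\E[1-\sum_kw_k]\le0$ by dominated convergence.
\end{proof}

Write $X_i=\ip{a_i}{Z_0}/\sigma$, where the $a_i$ are unit vectors, $Z_t=W(\sigma^2-t)$, and $W$ is a standard Brownian motion. We call $t$ the \emph{age}; age $0$ is the present. For a $K$-tuple $\tau$ of particles, let $w_\tau=\prod_{j\in\tau}w_j$, regarded as a function of $Z_0$. Sample $\tau$ with these probabilities, and put
\[
f_\tau(t,y)=\E w_\tau(y+W(t)),\qquad g_\tau(t)=\nabla\log f_\tau(t,Z_t).
\]
Differentiating under the expectation gives
\begin{equation}\label{grad}
g_\tau(t)=\lambda\,\E\Big[\sum_{j\in\tau}a_j-K\sum_iw_ia_i\ \Big|\ \tau,(Z_s)_{s\ge t}\Big].
\end{equation}
Thus $|g_\tau|\le2\lambda K$, and $\E|g_\tau(t)|^2$ is nonincreasing in $t$. It\^o's formula for $f_\tau\log f_\tau$, summed over all tuples, gives
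\begin{equation}\label{info}
\E\log\frac{w_\tau(Z_0)}{f_\tau(t,Z_t)}=\frac12\int_0^t\E|g_\tau(s)|^2\,ds.
\end{equation}
Pass to a subsequence along which $\E|g_\tau(t)|^2\to\phi_K(t)$ for all $K$ and $t$. Choose $T=T_n\to\infty$, with $T\le\sigma^2$, so slowly that $\E|g_\tau(T)|^2\to\phi_K(\infty)$ for all $K$. For every tuple define
\[
\gamma_\tau=g_\tau(T).
\]
If $\tau$ lists a set $B$ without repetition, write $\gamma_B$. Put $\gamma_\emptyset=0$ and $\gamma_i=\gamma_{\{i\}}$.

Label the particles by present rank. Along a further subsequence, the weights and all inner products among the $a_i$ and $\gamma_\tau$ converge jointly in law. We realize the limit by vectors in $\ell^2$, keep the same notation, and from now on let $I=\{i:w_i>0\}$. Put $V_i=\ip{\gamma_i}{a_i}$.

To give the limit a past, take an independent cylindrical Brownian motion $\widetilde W$. For $0\le t<s$, define the increments from age $s$ to age $t$ by
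\begin{equation}\label{back}
\begin{split}
\Delta_{t,s}(a_i)&=(s-t)V_i+\ip{\widetilde W_s-\widetilde W_t}{a_i},\\
\Delta_{t,s}(\gamma_\tau)&=(s-t)|\gamma_\tau|^2+\ip{\widetilde W_s-\widetilde W_t}{\gamma_\tau}.
\end{split}
\end{equation}
Let $w_i(t)$ be proportional to $w_ie^{-\lambda\Delta_{0,t}(a_i)}$, with sum one. The \emph{state} $\omega_t$ is the array of these weights and of all the inner products, relabeled by rank at age $t$. Whenever we condition on $\omega_t$, particles are named by that rank. In particular, $\omega_t$ does not reveal which particle leads at present. Since $\widetilde W$ has independent increments, the evolutions before and after age $t$ are conditionally independent given $\omega_t$.

Below, ``w.h.p.'' means with probability tending to one as $t\to\infty$, and $o(t)$ terms are meant in probability. We often use the following fact. If $p$ is the conditional mass function of a discrete variable $\zeta$, and $q$ is any mass function determined by the same conditioning, then
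\begin{equation}\label{markov}
p(\zeta)\ge q(\zeta)/t\quad\text{with probability at least }1-1/t.
\end{equation}

\begin{Proposition}\label{limit}
The limiting system has the following properties.
\begin{itemize}
\item[(a)] For finite $B\subset F$, we have $\ip{\gamma_F}{\gamma_B}=|\gamma_B|^2$. For $i\in B$, we have $\ip{\gamma_B}{a_i}=V_i\in[v_-,v_+]$. For $i\notin B$, we have $\ip{\gamma_B}{a_i}\le\lambda r|B|$.
\item[(b)] Given $\omega_s$, the process $\Delta_{t,s}$ is centered Gaussian with covariance $(s-t)\ip\cdot\cdot$. It therefore extends to the closed span of the vectors.
\item[(c)] If $B$ is a finite set determined by $\omega_0$, and $p_t$ is its conditional mass function given $\omega_t$, then $-\log p_t(B)=t|\gamma_B|^2/2+o(t)$.
\end{itemize}
\end{Proposition}

\begin{proof}
(a) Work before the limit and put $\mathbf v=(Z_0-Z_T)/T$. Given $Z_T$ and the sampled $\tau$, the vector $Z_0-Z_T$ has mean $T\gamma_\tau$. Its density is a Gaussian density of variance $T$ times the log-concave function $w_\tau(Z_T+\cdot)$, normalized. By the Brascamp--Lieb inequality \cite{BL}, such a law has variance at most $T$ in every direction. So $\ip{\mathbf v-\gamma_\tau}{h}\to0$ in probability for all bounded $h$ determined by $(Z_T,\tau)$.

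Every tuple from the limiting set $I$ has positive sampling probability. Taking $h=\gamma_B$, with $\tau$ listing $B$ and then $F$, proves the first claim. Given $Z_0$, the variable $\ip{\mathbf v}{a_i}$ has mean $X_i/\sigma$ and variance at most $1/T$. Taking $h=a_i$ and using (H1) and (H2) proves the second claim. The third follows from \eqref{grad}, because correlations are nonnegative.

(b) Given $(Z_0,Z_T)$, the path $Z_0-Z_t$ equals $t\mathbf v$ plus a Brownian bridge. By the proof of (a), its values on the $a_i$ and $\gamma_\tau$ converge to \eqref{back}. Before the limit, $Z_t-Z_s$ is independent of the state at age $s\le T$. It remains to check that the states at age $s$ converge, with no mass lost.

Before the limit, $w_i$ is proportional to $u_i=w_i(s)e^{\lambda\ip{Z_0-Z_s}{a_i}}$. Condition on the state at age $s$. For any set $E$ of particles and $p=1,2$,
\begin{equation}\label{jensen}
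\E\sum_{i\in E}u_i^p=e^{p^2\lambda^2s/2}\sum_{i\in E}w_i(s)^p,\qquad \sum_{i\in E}u_i\ge e^{\lambda N_E}\sum_{i\in E}w_i(s).
\end{equation}
The inequality is Jensen's, and $N_E$ is centered normal with variance at most $s$. Thus $\log\sum_iu_i$ is tight. A non-negligible total of vanishing weights at age $s$ would produce the same at present, contrary to Lemma~\ref{nodust}. By \eqref{jensen} again, the same particles carry the mass at both ages. So the states converge to $\omega_s$, which proves (b). The same truncation shows that $f_\tau(s,Z_s)$ converges jointly to $\nu_s(\tau):=\E[w_\tau\mid\omega_s]$.

(c) For a fixed set $B_0$, named at age $t$, (b) gives
\[
\pr\big(\Delta_{0,t}(\gamma_{B_0})\ge t|\gamma_{B_0}|^2-\eps t\mid\omega_t\big)\le e^{-t|\gamma_{B_0}|^2/2+\eps t}.
\]
Sum this over those $B_0$ with $p_t(B_0)\ge e^{-t|\gamma_{B_0}|^2/2+2\eps t}$. The total is at most $e^{-\eps t}$. By \eqref{back}, the displayed event holds w.h.p.\ for $B_0=B$. Hence $-\log p_t(B)\ge t|\gamma_B|^2/2-o(t)$.

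The same argument applies to a sampled $K$-tuple $\tau$ and its mass function $\nu_t$. Since $\pr(w_\tau\le e^{-u}\nu_t(\tau))\le e^{-u}$, the negative part of
\[
t^{-1}\log\big(w_\tau/\nu_t(\tau)\big)-|\gamma_\tau|^2/2
\]
tends to zero in $L^1$. By \eqref{info} and Fatou's lemma, its mean is at most $(2t)^{-1}\int_0^t\phi_K-\phi_K(\infty)/2$, which tends to zero. So the variable itself tends to zero in probability.

On $\{|B|=K\}$, the tuple $\tau$ lists $B$ with positive conditional probability. Thus a listing of $B$ has $\nu_t$-mass $e^{-t|\gamma_B|^2/2+o(t)}$, and \eqref{markov} gives the matching bound for $p_t(B)$.
\end{proof}

From now on $z$ is a particle determined by $\omega_0$, and $\mu_t$ is its conditional law given $\omega_t$. Since $|\gamma_z|\ge v_-$, part (c) shows that $\mu_t(z)\to0$ in probability. So $I$ is almost surely infinite. This proves the tightness assertion of Theorem~\ref{thmmain}.

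\begin{Lemma}\label{speed}
We have $|\gamma_z|^2\le2\lambda V_z$. If $0\le t_1<t_2$ are fixed multiples of $t$, and $h$ is a vector determined by $(\omega_{t_2},z)$ with $|h|\le1$, then
\[
|\Delta_{t_1,t_2}(h)|\le|h|\,|\gamma_z|(t_2-t_1)+o(t).
\]
\end{Lemma}

\begin{proof}
By \eqref{back} and the inequality in \eqref{jensen}, $w_z(t)\ge e^{-\lambda V_zt-o(t)}$. By \eqref{markov}, $\mu_t(z)\ge w_z(t)/t$ w.h.p. Proposition~\ref{limit}(c) now gives the first claim.

For the second we may take $|h|=1$. Put $\ell=t_2-t_1$. By (c), w.h.p.
\[
\mu_{t_1}(z)\le\mu_{t_2}(z)\,e^{\ell(|\gamma_z|+\eps)^2/2}.
\]
Given everything of age at least $t_1$, the law of $z$ is $\mu_{t_1}$. Sum over the values of $z$ and use (b). The probability that the last display holds while $|\Delta_{t_1,t_2}(h)|\ge\ell(|\gamma_z|+2\eps)$ is then at most $2e^{-\eps^2\ell}$.
\end{proof}

\subsection{Closed sets}

Write $[A]$ for the closed span of $\{a_i:i\in A\}$, and define
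\[
D_i=\inf\big\{\dist(a_i,[B]):\ B\text{ finite},\ \gamma_{B\cup\{i\}}\ne\gamma_B\big\}\in[0,1].
\]
Call $A\subset I$ \emph{closed} if $\dist(a_i,[A])\ge D_i$ for all $i\notin A$. These notions depend only on inner products, so they are determined by the state at any age. Intersections of closed sets are closed.

The closure of a finite set $E$ is obtained by repeatedly adjoining to a finite set $F\supset E$ a particle $i$ with $\dist(a_i,[F])<D_i$. Such a step does not change $\gamma_F$. By Proposition~\ref{limit}(a),
\begin{equation}\label{pyth}
|\gamma_F|^2=|\gamma_B|^2+|\gamma_F-\gamma_B|^2\qquad(B\subset F).
\end{equation}
It follows that $\gamma_F=\gamma_E$ for every finite $F$ between $E$ and its closure. So a finitely generated closed set $A$ has a vector $\gamma_A$ that does not depend on the choice of generators, and $\ip{\gamma_A}{a_i}=V_i$ for all $i\in A$.

For $\eta<1/3$, call a finitely supported probability $\pi$ \emph{$\eta$-cohesive} if every closed set has mass at most $\eta$ or at least $1-\eta$. The closed sets of mass greater than $\eta$ are then stable under intersection. So there is a least one, denoted $A(\pi)$. It is generated by its intersection with the support of $\pi$.

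\begin{Lemma}\label{split}
Let $\mu$ be a probability on $I$. Let $m(i,j)\ge0$ be symmetric, with $m(i,A)\le\eta\mu(i)$ whenever $A$ is closed and $i\notin A$. Given $N\ge2$ and $\eta'<1/3$, the set $\{i:\mu(i)\ge1/N\}$ can be partitioned into blocks $Q$ such that each $\mu(\cdot\mid Q)$ is $\eta'$-cohesive, and the total $m$-weight between different blocks is at most $2(\eta/\eta')\log_2N$.
\end{Lemma}

\begin{proof}
Start with one block. If a closed set has relative mass in $(\eta',1-\eta')$ in a block $Q$, split $Q$ along it. This cuts weight at most $2\eta\mu(Q)$, which is at most $2\eta/\eta'$ times the mass of the smaller part. Each particle lies in the smaller part at most $\log_2N$ times.
\end{proof}

The next proposition is the central step.

\begin{Proposition}\label{core}
Fix $\delta>0$ and put $\eta=2e^{-\delta t}$. For each $t$, let $m$ be a symmetric nonnegative array determined by $\omega_t$, such that
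\[
m(i,I)\le\mu_t(i),\qquad m(i,j)\le\eta\mu_t(i),\qquad m(i,A)\le\eta\mu_t(i)
\]
for all $i,j$ and all closed $A\not\ni i$. Then $\E\sum_{i,j}m(i,j)\to0$.
\end{Proposition}

\begin{proof}
Put $C=2\lambda v_++1$ and $N=e^{Ct}$, and fix an integer $J>C/\delta$. For $0\le j\le J$ let
\[
t_j=t+jt/J,\qquad \eta_j=t^{2j+2}\eta.
\]
By Proposition~\ref{limit}(c) and Lemma~\ref{speed}, $\mu_{t_j}(z)\ge1/N$ w.h.p.

\emph{Step 1: an increasing chain of closed sets.} We construct for each $j$ a partition determined by $\omega_{t_j}$. Let $Q_j$ be its block containing $z$, and put $\pi_j=\mu_{t_j}(\cdot\mid Q_j)$ and $A_j=A(\pi_j)$. The partition comes from Lemma~\ref{split}, applied to $\mu_{t_j}$ and an array $m_j$ with $\eta'=\eta_j$. Particles of mass less than $1/N$ are made singletons. The arrays are $m_0=m$ and
\[
m_{j+1}(i,i')=\E\big[\pi_j(i)\pi_j(i')\1\{i,i'\in A_j\}\mid\omega_{t_{j+1}}\big].
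\]
If a closed set $A$ omits some $i\in A_j$, then $\pi_j(A)\le\eta_j$. So $m_{j+1}(i,A)\le\eta_j\mu_{t_{j+1}}(i)$ for $i\notin A$, and the lemma applies. At each stage, the expected weight between different blocks is $o(1)$.

Let $\mathcal D_j$ consist of $Q_j$ and everything of age at least $t_j$. Given $\mathcal D_j$, the law of $z$ is $\pi_j$. Let $z'$ be a conditionally independent copy. W.h.p.\ both lie in $A_j$. By the bound on the cut weight of $m_{j+1}$, w.h.p.\ they share a block at age $t_{j+1}$. Also, $z'$ lies w.h.p.\ in the closed set attached to its own block. Thus $\pi_j(Q_{j+1}\cap A_{j+1})\to1$ in probability. In particular, $A_j\subset A_{j+1}$ w.h.p.

\emph{Step 2: the chain cannot grow at every step.} W.h.p.\ $Q_{j+1}$ is the unique block $Q^*$ at age $t_{j+1}$ with $\pi_j(Q^*)>1/2$. This block is determined by $\mathcal D_j$. Applying \eqref{markov} with $q=\mu_{t_{j+1}}(\cdot\mid Q^*\cap A_j)$ gives, w.h.p.,
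\[
\pi_{j+1}(z)\le t\,\pi_{j+1}(A_j)\,\pi_j(z).
\]
If $A_j\subsetneq A_{j+1}$, then $\pi_{j+1}(A_j)\le\eta_{j+1}$. If this happened at every step, we would have $\pi_J(z)\le e^{-J\delta t+o(t)}$, whereas $\pi_J(z)\ge e^{-Ct}$. So w.h.p.\ $A_j=A_{j+1}$ for some $j<J$.

\emph{Step 3: a repeated closed set has a short vector.} Put $h_j=\gamma_{A_j}/|\gamma_{A_j}|$. This unit vector is determined by $(\omega_{t_j},z)$, so it is independent of $\widetilde W_{t_{j+1}}-\widetilde W_{t_j}$. By \eqref{back} and Lemma~\ref{speed}, respectively,
\[
\Delta_{t_j,t_{j+1}}(h_j)=|\gamma_{A_j}|\,t/J+o(t),\qquad \Delta_{t_j,t_{j+1}}(h_{j+1})\le|\gamma_z|\,t/J+o(t).
\]
By Steps 1 and 2, w.h.p.\ some $A_j\supset A_0$ therefore satisfies
\begin{equation}\label{short}
|\gamma_{A_j}|\le|\gamma_z|+o(1)\le\sqrt{2\lambda V_z}+o(1).
\end{equation}

\emph{Step 4: the first block is not diffuse.} Consider the event $\pi_0(z)\le1/t$. Outside a set of probability $o(1)$, on this event $z$ belongs to $A_0\cap Q_0$ but is not among its $\lceil\sqrt t\rceil$ members with the largest $V_i$. The average of their vectors has squared norm at most $r+t^{-1/2}$. Its inner product with $\gamma_{A_j}$ is at least $V_z$. Hence $|\gamma_{A_j}|\ge V_z/\sqrt r-o(1)$. This contradicts \eqref{short}, because $V_z\ge v_->2r\lambda$. So $\pr(\pi_0(z)\le1/t)\to0$.

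Finally, divide the pairs $(i,i')$ into three classes. Pairs in different blocks at age $t$ have expected $m$-weight $o(1)$. Pairs in which $i'$ has relative mass at most $1/t$ in its block have expected weight at most $\pr(\pi_0(z)\le1/t)$. Each block has fewer than $t$ other members, so the remaining pairs have weight at most $t\eta$.
\end{proof}

\subsection{Side information about a particle}

A \emph{description} is a countably valued random variable $U$, which may depend on $t$. Write
\[
\pi_U=\pr(z\in\cdot\mid\omega_t,U),\qquad k_U=\sum_i\pi_U(i)a_i.
\]
By \eqref{markov}, adjoining to $U$ a label with at most $M$ values multiplies $\pi_U(z)$ by at most $tM$, w.h.p.

Call $U$ \emph{$(\eps,\delta)$-regular} if there is a set $R$, determined by $(\omega_t,U)$, such that $\pr(z\notin R)\le\eps$ and, for all $A\subset I$,
\[
\pi_U(A\cap R)>e^{-\delta t}\quad\Longrightarrow\quad\dist(k_U,[A])\le\eps.
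\]

\begin{Lemma}\label{regular}
Every description can be made $(\eps,\delta)$-regular by adjoining a label with at most $(1+e^{\delta t})^{\eps^{-3}}$ values.

Suppose that $U$ is $(\eps,\delta)$-regular. Let $G$ be an event determined by $(\omega_t,z,U)$ on which $z\in R$ and $\pi_U(z)\le e^{-\delta t}$. If
\begin{equation}\label{crit}
\pr\big(G,\ \dist(k_U,[A])\le\eps\mid\omega_t,z=i\big)\le e^{-\delta t}
\end{equation}
for all closed $A$ and all $i\notin A$, then $\pr(G)\to0$.
\end{Lemma}

\begin{proof}
Greedily choose disjoint finite sets of $\pi_U$-mass greater than $e^{-\delta t}$ whose conditional barycenters are farther than $\eps$ from $k_U$. Let $R$ be what remains. If $\pr(z\notin R)\le\eps$, then $U$ is regular. Otherwise, adjoin to $U$ the name of the part containing $z$. This increases $\E|k_U|^2$ by at least $\eps^3$, so it can happen at most $\eps^{-3}$ times.

For the second assertion, let $z'$ be a conditionally independent copy of $z$ given $(\omega_t,U)$, and let $G'$ be the corresponding event. Put
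\[
m(i,j)=\pr(z=i,\ z'=j,\ G\cap G'\mid\omega_t).
\]
Then $m(i,j)\le e^{-\delta t}\mu_t(i)$. Regularity and \eqref{crit} give $m(i,A)\le2e^{-\delta t}\mu_t(i)$ for closed $A\not\ni i$. By Jensen's inequality and Proposition~\ref{core}, $\pr(G)^2\le\pr(G\cap G')\to0$.
\end{proof}

The first consequence is that side information which leaves exponentially many candidates cannot locate $a_z$ to better accuracy than $D_z$.

\begin{Lemma}\label{far}
Let $U$ be a description and $c$ a vector determined by $(\omega_t,U)$. For all $\theta,\kappa>0$,
\[
\pr\big(\pi_U(z)\le e^{-\theta t},\ |a_z-c|\le D_z-\kappa\big)\to0.
\]
\end{Lemma}

\begin{proof}
Call this event $G_0$. Let $\bar D$ be $D_z$ rounded down to a multiple of $\kappa/4$, and adjoin $\1_{G_0}$ and $\bar D$ to $U$. Fix $\eps<\kappa/2$ and make $U$ $(\eps,\delta)$-regular. If $\delta$ is small enough, then $\pi_U(z)\le e^{-\delta t}$ on $G_0$, outside a set of probability $o(1)$.

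On $G_0$ we have $|a_z-c|\le\bar D-3\kappa/4$. The barycenter minimizes mean squared distance. So by Markov's inequality, on $G_0$ the bound $|a_z-k_U|\le\bar D-\kappa/2$ has conditional probability at least $\kappa/4$ given $(\omega_t,U)$.

Let $G$ be the event that this bound holds, $z\in R$ and $\pi_U(z)\le e^{-\delta t}$. On $G$, every closed $A$ with $\dist(k_U,[A])\le\eps$ contains $z$. So the left side of \eqref{crit} is zero, and $\pr(G)\to0$. Thus $(\kappa/4)\limsup\pr(G_0)\le\eps$, and $\eps$ is arbitrary.
\end{proof}

The second consequence is that a particle has few nearly optimal approximations. For $0<\eps<1$, call $(B,c,i)$ \emph{$\eps$-optimal} if $B$ is finite, $c$ is a specified rational linear combination of $(a_j)_{j\in B}$, and
\[
\gamma_{B\cup\{i\}}\ne\gamma_B,\qquad |a_i-c|\le D_i+\eps.
\]
Suppose that such a triple $(B,c,z)$ is determined by $\omega_0$, and let $U=(B,c)$. Then
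\begin{equation}\label{thick}
\pi_U(z)\le\exp\big(-t|\gamma_{B\cup\{z\}}-\gamma_B|^2/2+o(t)\big).
\end{equation}
Indeed, $\pi_U(z)$ is at most the conditional mass of $B\cup\{z\}$ divided by that of $(B,c)$. By \eqref{markov}, with a fixed positive mass function on the coefficients, the latter is $e^{o(t)}$ times the mass of $B$. Now use Proposition~\ref{limit}(c) and \eqref{pyth}. The same bound holds when $U$ is an ordering of any finite set $B$ determined by $\omega_0$.

\begin{Lemma}\label{list}
Let $(B,c,z)$ be $\eps$-optimal and determined by $\omega_0$, and let $\delta_0>0$. There is a list of at most $e^{\delta_0t}$ vectors, determined by $(\omega_t,z)$, which with probability at least $1-6\sqrt\eps-o(1)$ contains a vector within $12\eps^{1/8}$ of $c$.
\end{Lemma}

\begin{proof}
Start with $U=(B,c)$ and make it $(\eps,\delta)$-regular. By \eqref{thick}, we can choose $\delta\le\delta_0$ so small that $\pi_U(z)\le e^{-\delta t}$ with probability at least $1-\eps-o(1)$. Lemma~\ref{far} then gives $\E|a_z-k_U|^2\ge\E D_z^2-\eps-o(1)$. Therefore
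\[
\E|k_U-c|^2=\E|a_z-c|^2-\E|a_z-k_U|^2\le4\eps+o(1).
\]
Put $\rho=\eps^{1/4}$. Then $|k_U-c|\le\rho$ with probability at least $1-4\sqrt\eps-o(1)$.

Call a vector \emph{light} if the ball of radius $6\sqrt\rho$ around it has mass at most $e^{-\delta t}$ under the law of $c$ given $(\omega_t,z)$. Let $G$ be the event that $c$ is light, $|k_U-c|\le\rho$, $z\in R$ and $\pi_U(z)\le e^{-\delta t}$.

Fix $\omega_t$, a closed set $A$ and $i\notin A$. Let $c_1,c_2$ be two values of $c$ compatible with the event in \eqref{crit}. Both are within $D_i+\rho$ of $a_i$. Their midpoint is within $2\rho$ of $[A]$, so it is at least $D_i-2\rho$ from $a_i$. The parallelogram law gives
\[
|c_1-c_2|^2\le4(D_i+\rho)^2-4(D_i-2\rho)_+^2\le36\rho.
\]
These values are light, so \eqref{crit} holds and $\pr(G)\to0$. Hence $c$ is light with probability at most $6\sqrt\eps+o(1)$. For the list, take a maximal family of non-light values of $c$ at mutual distances greater than $12\sqrt\rho$.
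\end{proof}

\subsection{Independent components and the Cox limit}

\begin{Proposition}\label{private}
Let $a_i'$ be the projection of $a_i$ on $[I\setminus\{i\}]$, and put $a_i''=a_i-a_i'$. Almost surely $|a_i'|^2\le r$ for all $i$, and the vectors $a_i''$ are orthogonal to each other and to every $a_j'$.
\end{Proposition}

\begin{proof}
Fix two distinct present ranks $z$ and $j$. Choose an $\eps$-optimal triple $(B,c,z)$ as a function of $\omega_0$. Let $S$ be the set of all $i$ such that $(B,c,i)$ is $\eps$-optimal. This set contains $z$ and is determined by $(\omega_t,B,c)$, so by \eqref{thick} it is almost surely infinite. Choose $z'\in S\setminus\{z,j\}$ as a function of $\omega_0$.

By Proposition~\ref{limit}(a) and \eqref{window},
\[
\ip{\gamma_{\{z,z',j\}}-\gamma_{\{z',j\}}}{a_z}\ge v_--2\lambda r>0.
\]
Put $\theta=(v_--2\lambda r)^2/4$. By \eqref{thick}, the description $U=(z',j)$ has $\pi_U(z)\le e^{-2\theta t+o(t)}$.

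Apply Lemma~\ref{list} to $(B,c,z')$ with $\delta_0=\theta/2$, and let $\hat c$ be the member of the list nearest to $c$. Adjoin to $U$ its position in the list and the sign $\chi$ of $\ip{a_z-c}{a_j}$. We still have $\pi_U(z)\le e^{-\theta t}$ w.h.p. Put $\kappa=\eps^{1/16}$ and apply Lemma~\ref{far} to the vector $\hat c+\chi\kappa a_j$. With probability at least $1-6\sqrt\eps-o(1)$,
\[
|a_z-c-\chi\kappa a_j|\ge D_z-13\eps^{1/8}.
\]
This event does not depend on $t$. Squaring and using $|a_z-c|\le D_z+\eps$, we obtain
\[
\pr\big(|\ip{a_z-c}{a_j}|>15\eps^{1/16}\big)\le6\sqrt\eps.
\]

Let $\eps\to0$ along powers of two. By the Borel--Cantelli lemma, almost surely $\ip{a_z-c}{a_j}\to0$ for all $j\ne z$. Since $c$ is bounded and lies in $[I\setminus\{z\}]$, we get $a_z-c\to a_z''$ weakly. The distance from $a_z$ to $[B]$ is at least $D_z$, so $c$ is within $\sqrt{3\eps}$ of the projection of $a_z$ on $[B]$. Hence $\ip{a_z-c}{c}\to0$, and
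\[
D_z^2=\lim|a_z-c|^2=\lim\ip{a_z-c}{a_z}=|a_z''|^2.
\]
So $c\to a_z'$ in norm. Since $z$ was arbitrary, $D_i=|a_i''|$ for every $i$.

For fixed $\eps$, let $k$ be a weak limit of $a_i$ along distinct $i\in S$. Then $|k|^2\le r$, and $k\in[I\setminus\{i\}]$ for every $i$. In particular, $k$ is orthogonal to every $a_i''$, and $|a_i-k|\ge D_i$. Along the chosen sequence,
\[
|k-c|^2=\lim\big(|a_i-c|^2-|a_i-k|^2\big)\le3\eps.
\]
Thus $a_z'$ is a norm limit of such vectors $k$. It follows that $|a_z'|^2\le r$ and that $a_z'$ is orthogonal to every $a_i''$. Finally, $\ip{a_i''}{a_z''}=\ip{a_i''}{a_z}=0$ for $i\ne z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
It remains to identify the gaps of the points $\lambda^{-1}\log w_i$. Up to a common shift, these points are $y_i+E_i$, where
\[
y_i=\lambda^{-1}\log w_i(t)+\Delta_{0,t}(a_i'),\qquad E_i=\Delta_{0,t}(a_i'').
\]
Let $\mathcal G$ be generated by $\omega_t$ and all the $\Delta_{0,t}(a_i')$. By Propositions~\ref{limit}(b) and~\ref{private}, given $\mathcal G$ the $E_i$ are independent centered normal variables. Their variances are $q_it$, where $q_i=|a_i''|^2\in[1-r,1]$. For each fixed present rank $z$, Lemma~\ref{speed} gives $|\Delta_{0,t}(a_z')|\le t\sqrt{2r\lambda V_z}+o(t)$. So by \eqref{back}, for small $\eps>0$, w.h.p.
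\begin{equation}\label{slope}
E_z/(q_zt)\in[\alpha_--\eps,\alpha_++\eps].
\end{equation}

Let $p_i(y)=\pr(y_i+E_i\ge y\mid\mathcal G)$. Since $\sum_ie^{\lambda y_i}<\infty$ and $I$ is infinite, $\sum_ip_i(y)$ is finite and continuous, and it decreases from $\infty$ to $0$. Shift the $y_i$ so that $\sum_ip_i(0)=1$, and put $\alpha_i=-y_i/(q_it)$. Call $i$ \emph{typical} if $\alpha_i\in[\alpha_--2\eps,\alpha_++2\eps]$.

Fix $H>0$. Gaussian tail estimates give the following bounds, uniformly in $i$ and $|y|\le H$:
\begin{align*}
p_i(y)&=O(1)\,p_i(0)&&\text{if }\alpha_i\le\alpha_++2\eps,\\
\pr\big(E_i\ge(\alpha_--\eps)q_it\mid\mathcal G\big)&=o(1)\,p_i(0)&&\text{if }\alpha_i<\alpha_--2\eps,\\
p_i(y)&=(1+o(1))\,e^{-\alpha_iy}p_i(0)=o(1)&&\text{if $i$ is typical.}
\end{align*}
By the first bound, the number of points above $-H$ with $\alpha_i\le\alpha_++2\eps$ is tight. If there were any other point above $-H$, the highest such point would have tight rank and would violate \eqref{slope}. So w.h.p.\ there is none, and all points above $-H$ satisfy \eqref{slope}. By the second bound, w.h.p.\ they are all typical. Conditional independence now implies that the sum of $p_i(-H)$ over the atypical $i$ tends to zero in probability. With the third bound, this gives $\sum_ip_i(-H)^2\to0$ in probability.

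For independent points, this sum of squares bounds the total variation distance on $[-H,\infty)$ to the Poisson process with the same mean measure; see the proof of \cite[Theorem~2.2]{KRX}. That mean measure gives $[y,\infty)$ the mass
\[
\sum_{i\text{ typical}}p_i(0)e^{-\alpha_iy}+o(1).
\]
Since $\eps$ is arbitrary, the random probabilities $\sum_ip_i(0)\delta_{\alpha_i}$ converge in law, along a sequence $t\to\infty$, to some $\varrho$ supported in $[\alpha_-,\alpha_+]$. The shifted points then converge on every half-line $[-H,\infty)$ to the stated Cox process. Their gaps do not depend on $t$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmwireless}]
We may assume $r>0$. Put $\lambda'=\beta/d>1$, $s=\sigma/\lambda'$, $b_i=-d\log|x_i|$ and $Y_i=b_i+sX_i$. Then $P_i=e^{\lambda'Y_i}$. We apply Theorem~\ref{thmmain} with $s$ in the role of $\sigma$.

There are $e^{(1-r)s^2/2+o(s^2)}$ transmitters with $b_i\ge-(1-r)s^2/2$. Slepian's inequality, comparing with constant correlation $r$, shows that the largest $X_i$ among them is at least $(1-r)s-o(s)$ in probability. Hence
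\begin{equation}\label{lower}
\max_iY_i\ge(1-r)s^2/2-o(s^2).
\end{equation}
Let $I=\{i:b_i\ge-Cs^2\}$. For a large constant $C$, the growth condition gives $\E\sum_{i\notin I}P_i\to0$. It also gives $\log|I|=O(s^2)$ and $\sum_{i\in I}e^{b_i}=e^{o(s^2)}$. For $u>\sqrt r$, it follows that
\[
\E\sum_{i\in I}e^{Y_i}\1\{|X_i/s-1|>u\}\le e^{(1-u^2)s^2/2+o(s^2)}.
\]
By \eqref{lower}, this sum is negligible compared with $\max_ie^{Y_i}$. So (H1) and (H2) hold with $v_\pm=1\pm u$, for every $\lambda\ge1$.

The condition $r<3-2\sqrt2$ is equivalent to $2r(1+\sqrt r)<(1-r)(1-\sqrt r)$. So \eqref{window} can be met when $u$ is close to $\sqrt r$. Theorem~\ref{thmmain} and the map $y\mapsto e^{-\lambda'y}$ give the first assertion. The transmitters outside $I$ do not affect it, by \eqref{lower} and the tightness of the gaps.

If $\lambda'(1-\sqrt r)>1$, then $\lambda'(1-r)>1+u$ for $u$ close to $\sqrt r$. Lemma~\ref{nodust} then applies with $\lambda'$ in place of $\lambda$. So the ranked fractions $P_{(k)}/\sum_jP_j$ lose no mass in the limit, and their limit is determined by the ratios. This proves the second assertion.
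\end{proof}

\section{Final remarks}\label{secfinal}

Under strong lognormal shadowing, a uniform bound on the correlations is enough for relative signal strengths to appear conditionally Poisson. We have not found the best bound. For Gaussian vectors with nonnegative correlations, Theorem~\ref{thmevt} and Section~\ref{sechalf} place the threshold in $[1/3,1/2]$, and we expect it to be $1/2$. The proof gives no rate of convergence, and it does not identify $\varrho$. Under which further conditions is $\varrho$ a single point mass? Is there an analogous theorem for fading that is not lognormal?

\end{document}
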